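\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\ff}[1]{\mathbf{#1}}
\newcommand{\Build}{\mathcal{B}}
\newcommand{\Apt}{\mathcal{A}}
\newcommand{\isom}{\cong}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Depth zero supercuspidals via the triangle inequality]{Depth Zero Supercuspidal Representations of Nonlinear Covers via the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Howard and Weissman which classifies the genuine depth zero supercuspidal representations of tame covers of reductive $p$-adic groups, and in particular of $Mp_{2n}$ in odd residue characteristic. Exhaustion is deduced from the triangle inequality in the building. The argument applies equally to linear groups.
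\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Depth zero supercuspidal representations link the representation theory of $p$-adic groups to that of finite reductive groups. By work of Moy and Prasad \cite{MP1}, \cite{MP2} and of Morris \cite{Mor2}, they are exactly the representations compactly induced from cuspidal data at a vertex of the building. Howard and Weissman \cite{HW} extended this theorem to nonlinear covers of degree prime to $p$, and deduced a classification for the metaplectic group. Other coefficient fields are treated by Henniart and Vign\'eras \cite{HV}, and Le and Zhao \cite{LZ} have recently adapted \cite{HW} to covers defined by \'etale data.

The theorem has two halves. That the induced representations are irreducible and supercuspidal has a well-known short proof (see Theorem 3.3.1 of \cite{Fin}). The difficulty lies in exhaustion, which comes down to one assertion: a supercuspidal representation has no nonzero vector fixed by the pro-unipotent radical $G_x^+$ of a parahoric subgroup, unless $x$ is a vertex. The proofs known to us attach a Levi subgroup to the facet of $x$, and then show that such a vector survives in a Jacquet module. This requires an invertibility theorem, either for intertwining operators of finite reductive groups \cite{HL}, or for elements of the Hecke algebras computed in \cite{Mor1}. Howard and Weissman follow this route, carrying Propositions 6.7 and 6.8 of \cite{MP2} over to covers.

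In this paper, we prove that assertion directly from the compact support of matrix coefficients. Let $e_x$ be the projector onto the $G_x^+$-fixed vectors, and choose a facet of largest dimension on which $e_x \neq 0$. Among the translates $y$ of $x$ with $e_x e_y \neq 0$, take one farthest from $x$. If the facet is not a vertex, the segment $[x,y]$ can be prolonged, within the affine span of the facet of $y$, to a point $z$ with $e_x e_z = 0$. But the triangle inequality shows that $e_x e_z e_y$ is a positive multiple of $e_x e_y$. This contradiction, written out in Proposition \ref{Key}, is the whole proof of exhaustion.

We point out three features of the argument. First, it involves no Levi subgroup of $G$, no Jacquet module, no Hecke algebra computation and no invertibility theorem. We quote only basic Bruhat-Tits theory and the admissibility of irreducible representations. Secondly, it does not depend on the theory of associate types. Thirdly, the cover enters only through the lifting of pro-$p$ subgroups. So we do not need the residual extensions of Brylinski and Deligne \cite{BD}, and any finite central extension of degree prime to $p$ is allowed.

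The main theorem of \cite{HW} (Proposition 3.9 and Theorem 3.10 there) is Proposition \ref{Construct} together with Theorem \ref{Main} below. Its proof is complete at the end of Section \ref{Induced}. Afterwards we prove the two other theorems of that paper: the theorem on associate types (Theorem \ref{Types}), and the classification for $Mp_{2n}$ (Theorem \ref{Mp}).

\subsection{Sources of the ideas}

Propositions \ref{Geom} and \ref{Support} are forms of standard facts from \cite{MP1} and \cite{Mor1}. The formalism of projectors on the building is that of Meyer and Solleveld \cite{MS}. Propositions \ref{Imprim}, \ref{Construct} and \ref{Unique} repackage the usual arguments of \cite{MP1}, \cite{MP2} and \cite{HV}. Proposition \ref{Transfer} is a direct proof of a cuspidal case of the theorem of Howlett and Lehrer \cite{HL}, in the spirit of their argument, and it is not used for the main theorem.

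Extremal arguments on supports in the building are used by Weissman \cite{Wei} and by Johnson and Weissman \cite{JW}, for groups of relative rank one and in arbitrary depth. The vanishing integral in Proposition \ref{Key} is a compact analogue of Harish-Chandra's vanishing of the unipotent integrals of a cusp form. What we believe to be new is the evaluation of this integral at a farthest point, in any rank.

\section{Structure Theory}

We use the following notation:
\begin{itemize}
\item
$F$ is a finite extension of $\mathbb Q_p$, with residue field $\ff{f}$.
\item
$G$ is the group of $F$-points of a connected reductive group $\alg{G}$ over $F$.
\item
$1 \rightarrow C \rightarrow \tilde G \rightarrow G \rightarrow 1$ is a topological central extension, with $C$ finite of order prime to $p$. The covers of \cite{HW} are of this kind, with $C = \ff{f}^\times$.
\item
$\tilde H$ is the preimage in $\tilde G$ of a subgroup $H \subset G$.
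\item
$\Build$ is the reduced building of $G$, with metric $d$. The group $\tilde G$ acts on it through $G$. (The enlarged building, used in \cite{HW}, gives the same parahoric subgroups.)
\item
For $x \in \Build$, $N_x$ is the stabilizer of $x$ in $G$, $G_x$ is the parahoric subgroup, $G_x^+$ is its pro-unipotent radical, and $\bar M_x = G_x / G_x^+$.
\item
$\dim x$ is the dimension of the facet containing $x$. We write $y \succ x$ if $x$ lies in the boundary of the facet of $y$; in this case $\dim y > \dim x$.
\end{itemize}

\subsection{Groups and buildings}

We take the following facts from Bruhat-Tits theory; see \cite{Tit}, \cite{KP} and \cite{MP2}.
\begin{itemize}
\item[(B1)]
$G$ acts isometrically on $\Build$, with finitely many orbits of facets. Facets are bounded. A bounded set meets finitely many facets, and contains finitely many points of any one orbit. Each $N_x$ is open and compact modulo the center. Any two points $x,z$ lie in an apartment, and $d(x,w) + d(w,z) = d(x,z)$ holds only for $w$ on the segment $[x,z]$.
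\item[(B2)]
The compact open subgroups $G_x$ and $G_x^+$ depend only on the facet of $x$, and $G$-equivariantly so. The group $G_x^+$ is pro-$p$, and $\bar M_x$ is the group of points of a connected reductive group over $\ff{f}$. Inside the group generated by all parahoric subgroups, $G_x$ is the stabilizer of $x$, and also of its facet. The maximal parahoric subgroups are the $G_x$ with $x$ a vertex, and for these $N_x$ is the normalizer of $G_x$.
\item[(B3)]
If $y \succ x$, then $G_x^+ \subset G_y^+ \subset G_y \subsetneq G_x$. The groups $G_y^+/G_x^+$, for $y \succ x$, are the unipotent radicals of the proper parabolic subgroups of $\bar M_x$.
\item[(B4)]
An apartment $\Apt$ is a Euclidean space, cut into facets by the zero sets of the affine roots $\psi$. There are subgroups $U_\psi$ and $T^+ \subset T^0$ of $G$ such that, for every $x \in \Apt$,
$$G_x = \langle T^0, U_\psi : \psi(x) \geq 0 \rangle, \qquad G_x^+ = \langle T^+, U_\psi : \psi(x) > 0 \rangle.$$
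The group $G_x$ acts transitively on the apartments containing $x$.
\end{itemize}

\subsection{Spans of facets}

For $x \in \Apt$, let $A(x,\Apt)$ be the affine span of the facet of $x$ in $\Apt$. It is the common zero set of the affine roots vanishing at $x$. A point $y \in \Apt$ lies in $A(x,\Apt)$ if and only if the segment $[x,y]$ stays in the facet of $x$ near $x$. This condition does not involve $\Apt$, and we write $A(x)$ for the set of all $y \in \Build$ which satisfy it. If $x$ is a vertex, then $A(x) = \{x\}$.

Put $H(x,\Apt) = \langle T^0, U_\psi : \psi(x) = 0 \rangle$. By (B4),
\begin{equation}
\label{H}
G_x = G_x^+ \cdot H(x,\Apt), \quad \mbox{and} \quad H(x,\Apt) \subset G_y \mbox{ for all } y \in A(x,\Apt).
\end{equation}

\begin{prop}
\label{Geom}
Let $x,y \in \Build$.
\begin{enumerate}
\item[(a)]
If $y \notin A(x)$, there is a point $x' \succ x$ on $[x,y]$ with $G_{x'}^+ = G_x^+ \cdot (G_{x'}^+ \cap G_y^+)$.
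\item[(b)]
If $y \in A(x)$, then $N_x \cap G_y^+ \subset G_x^+$.
\end{enumerate}
\end{prop}
\begin{proof}
Work in an apartment $\Apt$ containing $x$ and $y$.

(a) Any $x' \in (x,y]$ close enough to $x$ satisfies $x' \succ x$. An affine root which is positive at $x'$ is positive at $x$ or at $y$. So each generator of $G_{x'}^+$ lies in the normal subgroup $G_x^+$ or in $G_{x'}^+ \cap G_y^+$.

(b) By (B2), $N_x \cap G_y^+ = G_x \cap G_y^+$. By \eqref{H}, this pro-$p$ group is normalized by $H(x,\Apt)$, which surjects onto $\bar M_x$. Its image in $\bar M_x$ is therefore a normal $p$-subgroup. Such a subgroup is trivial, because the unipotent radicals of two opposite Borel subgroups are Sylow $p$-subgroups with trivial intersection.
\end{proof}

\subsection{Splittings}

Let $K$ be a closed pro-$p$ subgroup of $G$. A Sylow pro-$p$ subgroup $K'$ of the profinite group $\tilde K$ maps isomorphically onto $K$. Hence $\tilde K = C \times K'$, and $K'$ contains every pro-$p$ subgroup of $\tilde K$. We identify $K$ with $K'$. By uniqueness, this identification respects inclusions and conjugation.

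In particular, $G_x^+$ becomes a compact open subgroup of $\tilde G$, normal in $\tilde N_x$, and Proposition \ref{Geom} holds in $\tilde G$ with $\tilde N_x$ in place of $N_x$. We put $\bar M_x' = \tilde G_x / G_x^+$. A representation of $\bar M_x'$ is {\em cuspidal} if, for each $y \succ x$, it has no nonzero $G_y^+$-fixed vector. By (B3), this agrees with the notion used in \cite{HW}.

\section{Genuine depth zero representations}

Representations are smooth and complex, and an {\em irrep} is an irreducible one. Fix a character $\epsilon$ of $C$, and call a representation {\em $\epsilon$-genuine} if $C$ acts through $\epsilon$. A representation of $\tilde G$ is {\em supercuspidal} if its matrix coefficients are compactly supported modulo the center. (The center of $\tilde G$ has finite index in the preimage of the center of $G$, so either may be used here.)

We quote one general result: {\em every irrep $V$ of $\tilde G$ is admissible}, that is, $V^K$ is finite-dimensional for each compact open subgroup $K$. This is Jacquet's theorem; see \cite{KS} for finite central extensions.

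\subsection{Projectors}

Let $V$ be a representation of $\tilde G$. For a compact open subgroup $K$, let $e_K = \int_K k \, dk$ be the projector of $V$ onto $V^K$, where $K$ has volume one. For $K = G_x^+$, we denote the projector by $e_x$ and its image by $V_x$. Then
$$g e_x = e_{gx} g \quad (g \in \tilde G), \qquad e_y e_x = e_x e_y = e_y \quad (y \succ x).$$
The space of {\em cuspidal vectors} at $x$ is
$$V_x^c = \{ v \in V_x : e_y v = 0 \mbox{ for all } y \succ x \}.$$
It is the largest cuspidal $\bar M_x'$-subrepresentation of $V_x$, and $g V_x^c = V_{gx}^c$.

\begin{defn}
An irrep $V$ of $\tilde G$ has {\em depth zero} if $V_x \neq 0$ for some $x$. An $\epsilon$-genuine {\em depth zero type} consists of a point $x \in \Build$ and an $\epsilon$-genuine cuspidal irrep $\sigma$ of $\bar M_x'$. The type $(x,\sigma)$ {\em occurs} in $V$ if $\sigma$ embeds in $V_x$.
\end{defn}

\begin{prop}
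\label{Support}
If $y \notin A(x)$, there is a point $x' \succ x$ such that
$$e_y e_x = e_y e_{x'} \quad \mbox{and} \quad e_x e_y = e_{x'} e_y.$$
In particular, $e_y V_x^c = 0$.
\end{prop}
\begin{proof}
Take $x'$ from Proposition \ref{Geom}(a), and put $J = G_{x'}^+ \cap G_y^+$. Then $e_{x'} = e_J e_x = e_x e_J$, while $e_y e_J = e_J e_y = e_y$.
\end{proof}

\subsection{Induced representations}
\label{Induced}

\begin{prop}
\label{Imprim}
Let $x$ be a vertex, and suppose that $V$ is generated by an $\tilde N_x$-stable subspace $W \subset V_x^c$. Then $V \isom \cInd_{\tilde N_x}^{\tilde G} W$. Moreover $V_x = W$, and $V_z = 0$ for $z \notin Gx$. Finally, $V$ is irreducible if and only if $W$ is.
\end{prop}
\begin{proof}
For $y = gx$, put $W_y = gW \subset V_y^c$. The projector $e_y$ is the identity on $W_y$. Since $A(y) = \{y\}$, Proposition \ref{Support} shows that $e_z W_y = 0$ for every $z \neq y$. Hence
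$$V = \bigoplus_{y \in Gx} W_y,$$
and $e_z$ is the projection onto $W_z$ if $z \in Gx$, and zero otherwise. This gives the first two assertions. A subrepresentation is stable under each $e_y$, so it is the direct sum of the translates of its intersection with $W$. Thus the subrepresentations of $V$ correspond bijectively to those of $W$.
\end{proof}

For a type $(x,\sigma)$ with $x$ a vertex, let $E(\sigma)$ be the set of classes of irreps of $\tilde N_x$ whose restriction to $\tilde G_x$ contains $\sigma$.

\begin{prop}
\label{Construct}
Let $(x,\sigma)$ be an $\epsilon$-genuine depth zero type, with $x$ a vertex. For each $\tau \in E(\sigma)$, the representation $\cInd_{\tilde N_x}^{\tilde G} \tau$ is an $\epsilon$-genuine, depth zero, supercuspidal irrep. Every irrep of $\tilde G$ in which $(x,\sigma)$ occurs is of this form.
\end{prop}
\begin{proof}
Let $V$ be the induced representation, and let $W \isom \tau$ be the subspace of functions supported on $\tilde N_x$. The vectors of $W \cap V_x^c$ on which $C$ acts by $\epsilon$ form an $\tilde N_x$-stable subspace containing $\sigma$, hence all of $W$. So $V$ is $\epsilon$-genuine and of depth zero, and it is irreducible by Proposition \ref{Imprim}.

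Let $\lambda$ be a linear form on $V$, fixed by a compact open subgroup $K$. The $K$-orbits in $Gx$ are finite, and $e_K W_y \subset \bigoplus_{y' \in Ky} W_{y'}$. Since $V^K$ is finite-dimensional, $e_K W_y \neq 0$ for only finitely many $y$. For $v \in W_y$, the coefficient $\lambda(gv) = \lambda(e_K g v)$ is therefore supported on finitely many cosets of $\tilde N_y$. So $V$ is supercuspidal.

For the last assertion, apply Proposition \ref{Imprim} to the given irrep $V$, with $W = V_x^c$.
\end{proof}

We come to the main step.

\begin{prop}
\label{Key}
Let $V$ be an admissible supercuspidal representation of $\tilde G$. If $V_x \neq 0$, then $x$ is a vertex.
\end{prop}
\begin{proof}
Choose $x$ with $V_x \neq 0$ and $\dim x$ as large as possible, and suppose that $\dim x > 0$. Consider the set
$$\Sigma = \{ z \in \Build : e_x e_z \neq 0 \},$$
which is a union of facets and contains $x$. For each $z \in \Build$, we have $e_x e_{gz} = (e_x g e_z) g^{-1}$, and the function $g \mapsto e_x g e_z$ is given by finitely many matrix coefficients of $V$. So $\Sigma \cap Gz$ is bounded. As there are finitely many orbits of facets, $\Sigma$ is bounded.

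Let $y$ be a point of the finite set $\Sigma \cap Gx$ which is {\em farthest from $x$}. Since $e_{y'} = 0$ for all $y' \succ y$, while $e_x e_y \neq 0$, Proposition \ref{Support} gives $x \in A(y)$. In an apartment $\Apt$ containing $x$ and $y$, the affine space $A(y,\Apt)$ thus contains both points, and it has positive dimension. So we may choose $z \in A(y,\Apt)$ with $y \in [x,z]$ and $z \notin \Sigma$. Then
\begin{equation}
\label{Int}
0 = e_x e_z e_y = \int_{G_z^+} e_x k e_y \, dk.
\end{equation}

Suppose that the integrand $e_x k e_y = e_x e_{ky} k$ is nonzero at $k$. Then $ky \in \Sigma \cap Gx$, so $d(x,ky) \leq d(x,y)$. Also $d(ky,z) = d(y,z)$, because $k$ fixes $z$. Therefore
$$d(x,z) \leq d(x,ky) + d(ky,z) \leq d(x,y) + d(y,z) = d(x,z).$$
So $ky$ lies on $[x,z]$, at the same distance from $z$ as $y$. This means that $ky = y$, and Proposition \ref{Geom}(b) gives $k \in G_y^+$.

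The integrand in \eqref{Int} thus vanishes outside the open subgroup $G_y^+ \cap G_z^+$, and on this subgroup it equals $e_x e_y$. We obtain $0 = \vol(G_y^+ \cap G_z^+) \cdot e_x e_y$, which contradicts $y \in \Sigma$.
\end{proof}

\begin{thm}
\label{Main}
Let $V$ be an $\epsilon$-genuine, depth zero, supercuspidal irrep of $\tilde G$. Then there are an $\epsilon$-genuine depth zero type $(x,\sigma)$, with $x$ a vertex, and $\tau \in E(\sigma)$, such that
$$V \isom \cInd_{\tilde N_x}^{\tilde G} \tau.$$
The pair $(x,\tau)$ is unique up to conjugation.
\end{thm}
\begin{proof}
Choose $x$ with $V_x \neq 0$. By Proposition \ref{Key}, $x$ is a vertex and $e_y = 0$ for all $y \succ x$. So any irreducible $\bar M_x'$-subrepresentation $\sigma$ of $V_x$ is cuspidal, and Proposition \ref{Construct} applies. By Proposition \ref{Imprim}, $V$ determines the orbit $Gx = \{ z : V_z \neq 0 \}$, and then $\tau \isom V_x$.
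\end{proof}

\subsection{Depth zero types}

We now turn to irreps which need not be supercuspidal.

\begin{defn}
Two $\epsilon$-genuine depth zero types $(x,\sigma)$ and $(y,\rho)$ are {\em associate} if, after one of them is replaced by a conjugate, the following hold:
\begin{itemize}
\item
The maps from $G_x \cap G_y$ to $\bar M_x$ and to $\bar M_y$ are surjective.
\item
The restrictions of $\sigma$ and $\rho$ to $\tilde G_x \cap \tilde G_y$ are isomorphic.
\end{itemize}
\end{defn}

This restates the definition in \cite{HW}. The first condition is equivalent to
\begin{equation}
\label{Aligned}
y \in A(x) \quad \mbox{and} \quad x \in A(y).
\end{equation}
Indeed, if $y \in A(x)$, then $G_x \cap G_y$ surjects onto $\bar M_x$ by \eqref{H}. If $y \notin A(x)$, then $G_x \cap G_y$ fixes a point $x' \succ x$ of $[x,y]$, so its image lies in the proper subgroup $G_{x'}/G_x^+$.

\begin{prop}
\label{Unique}
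Any two $\epsilon$-genuine depth zero types $(x,\sigma)$ and $(y,\rho)$ which occur in the same irrep $V$ are associate.
\end{prop}
\begin{proof}
Let $W \subset V_x^c$ be a copy of $\sigma$, and let $q \colon V \rightarrow \rho$ be a nonzero $\tilde G_y$-map. The translates of $W$ span $V$, so after conjugating $(x,\sigma)$ we may assume that $q(W) \neq 0$. We have $q = q e_y$, and $q e_{y'} = 0$ for all $y' \succ y$. By Proposition \ref{Support}, $e_y W \neq 0$ forces $y \in A(x)$, and $q e_y e_x \neq 0$ forces $x \in A(y)$. Hence $\sigma$ and $\rho$ remain irreducible on $\tilde G_x \cap \tilde G_y$, and $q|_W$ is an isomorphism between these restrictions.
\end{proof}

\begin{prop}
\label{Transfer}
Suppose that $x,y \in \Apt$ satisfy \eqref{Aligned}, and put $H = H(x,\Apt) = H(y,\Apt)$. For every representation $V$ of $\tilde G$, there is an injective $\tilde H$-map $V_x^c \rightarrow V_y^c$.
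\end{prop}
\begin{proof}
The facets of $x$ and $y$ are chambers of a locally finite hyperplane arrangement in $A = A(x,\Apt) = A(y,\Apt)$, and all its chambers give the same group $H$. Joining them by a gallery, we reduce to the case of two distinct chambers with a common face of codimension one. Let $m$ be a point of that face.

We show that $e_y$, which commutes with $\tilde H$, is the required map. If $y' \succ y$, then $\dim y' > \dim x$, so $y' \notin A(x)$ and $e_{y'} V_x^c = 0$. Thus $e_y V_x^c \subset V_y^c$. Now let $v \in V_x^c$ satisfy $e_y v = 0$. Then
$$0 = e_x e_y v = \int_{G_y^+} k \, e_{k^{-1} x} v \, dk.$$

Suppose that the integrand is nonzero at $k$. By Proposition \ref{Support}, $k^{-1} x \in A(x)$. By (B4) and \eqref{H}, $A(x) = G_x A = G_x^+ A$, so we may write $k^{-1} x = hw$ with $h \in G_x^+$ and $w \in A$. Both $h$ and $k$ fix $m$. Hence $w \succ m$, and $w$ lies in the facet of $x$ or in that of $y$. In the second case $e_{hw} v = h e_y h^{-1} v = h e_y v = 0$, contrary to assumption. So $w$ lies in the facet of $x$, and so does $k^{-1} x = hw$. By (B2), $k$ fixes $x$, and Proposition \ref{Geom}(b) gives $k \in G_x^+$.

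The integral therefore equals $\vol(G_x^+ \cap G_y^+) \cdot v$, and $v = 0$.
\end{proof}

\begin{thm}
\label{Types}
Let $V$ be an $\epsilon$-genuine depth zero irrep of $\tilde G$. The $\epsilon$-genuine depth zero types occurring in $V$ form exactly one class of associates. Moreover, every nonzero $\tilde G_z$-stable subspace $W \subset V_z$ contains a type $(x,\sigma)$ with $G_x \subset G_z$.
\end{thm}
\begin{proof}
Among the points $x$ with $x = z$ or $x \succ z$, choose one with $e_x W \neq 0$ and $\dim x$ maximal. Then $e_x W \subset W \cap V_x^c$ contains a type. By Proposition \ref{Unique}, all types occurring in $V$ are associate.

Conversely, let $(x,\sigma)$ occur in $V$, and let $(y,\rho)$ be associate to it. Occurrence is unaffected by conjugation, so we may assume that \eqref{Aligned} holds and that $\sigma|_{\tilde H} \isom \rho|_{\tilde H}$, with $H$ as in Proposition \ref{Transfer}. By that proposition, $\rho|_{\tilde H}$ embeds in $V_y$. Since $\tilde G_y = G_y^+ \tilde H$, so does $\rho$.
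\end{proof}

\section{The Metaplectic Group}

Finally, let $p$ be odd, let $G = Sp_{2n}(F)$, and let $\tilde G = Mp_{2n}$ be its metaplectic double cover. Here $C = \mu_2$, and {\em genuine} refers to the nontrivial character $\sgn$ of $\mu_2$. The vertices $x_0, \ldots, x_n$ of a chamber represent the $G$-orbits of vertices. They may be numbered so that
$$\bar M_{x_a} \isom Sp_{2a}(\ff{f}) \times Sp_{2n-2a}(\ff{f}),$$
and $N_x = G_x$ for each vertex $x$ because $\alg{G}$ is simply-connected \cite{Tit}.

\begin{prop}
For every vertex $x$, the extension $\bar M_x'$ of $\bar M_x$ by $\mu_2$ has a unique splitting. In particular, $Mp_{2n}$ splits over $G_x$.
\end{prop}
\begin{proof}
For odd $q$, the abelianization and the Schur multiplier of $Sp_{2a}(\mathbb F_q)$ are trivial, with two exceptions \cite{Ste}: $SL_2(\mathbb F_3)$ has abelianization of order $3$, and $SL_2(\mathbb F_9)$ has multiplier of order $3$. By the K\"unneth formula, $H_1(\bar M_x, \mathbb Z)$ and $H_2(\bar M_x, \mathbb Z)$ have odd order. By universal coefficients, $H^1(\bar M_x, \mu_2)$ and $H^2(\bar M_x, \mu_2)$ vanish. The splitting pulls back to $G_x$, since $\tilde G_x$ is the fibre product of $G_x$ and $\bar M_x'$ over $\bar M_x$.
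\end{proof}

So $\bar M_x' = \mu_2 \times \bar M_x$, and the genuine cuspidal irreps of this group are the $\sgn \boxtimes \sigma$, with $\sigma$ a cuspidal irrep of $\bar M_x$. Since $\tilde N_x = \tilde G_x$, Proposition \ref{Construct} and Theorem \ref{Main} now give:

\begin{thm}
\label{Mp}
As $x$ runs through $x_0, \ldots, x_n$, and $\sigma$ through the classes of cuspidal irreps of $\bar M_x$, the representations
$$\cInd_{\tilde G_x}^{\tilde G} (\sgn \boxtimes \sigma)$$
run exactly once through the classes of genuine, depth zero, supercuspidal irreps of $Mp_{2n}$.
\end{thm}

Taking $C$ trivial in Section \ref{Induced} shows that the same pairs $(x,\sigma)$ index the depth zero supercuspidal irreps of $Sp_{2n}(F)$. This recovers the bijection between the two sets noted by Howard and Weissman.

\begin{thebibliography}{99}

\bibitem{BD}
J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES \textbf{94} (2001), 5--85.

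\bibitem{Fin}
J. Fintzen, \emph{Supercuspidal representations: construction, classification, and characters}, arXiv:2510.12883.

\bibitem{HV}
G. Henniart and M.-F. Vign\'eras, \emph{Representations of a reductive $p$-adic group in characteristic distinct from $p$}, Tunisian J. Math. \textbf{4} (2022); arXiv:2010.06462.

\bibitem{HW}
T. K. Howard and M. H. Weissman, \emph{Depth zero representations of nonlinear covers of $p$-adic groups}, Int. Math. Res. Not. (2009), no.~21, 3979--3995.

\bibitem{HL}
R. B. Howlett and G. I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra \textbf{165} (1994), 172--183.

\bibitem{JW}
S. Johnson and M. H. Weissman, \emph{Types and collapse for cuspidal representations of groups acting on trees}, arXiv:2607.27590.

\bibitem{KP}
T. Kaletha and G. Prasad, \emph{Bruhat-Tits theory: a new approach}, New Math. Monographs 44, Cambridge Univ. Press, 2023.

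\bibitem{KS}
E. Kaplan and D. Szpruch, \emph{A note on the representation theory of central extensions of reductive $p$-adic groups}, Comm. Algebra \textbf{51} (2023); arXiv:2206.06905.

\bibitem{LZ}
N. H. Le and Y. Zhao, \emph{Depth-0 supercuspidal L-packets of tame covers}, arXiv:2611.17399.

\bibitem{MS}
R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. \textbf{647} (2010), 115--150.

\bibitem{Mor1}
L. Morris, \emph{Tamely ramified intertwining algebras}, Invent. Math. \textbf{114} (1993), 1--54.

\bibitem{Mor2}
L. Morris, \emph{Level zero $G$-types}, Compositio Math. \textbf{118} (1999), 135--157.

\bibitem{MP1}
A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

\bibitem{MP2}
A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

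\bibitem{Ste}
R. Steinberg, \emph{Generators, relations and coverings of algebraic groups, II}, J. Algebra \textbf{71} (1981), 527--543.

\bibitem{Tit}
J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem{Wei}
M. H. Weissman, \emph{An induction theorem for groups acting on trees}, Represent. Theory \textbf{23} (2019); arXiv:1808.08944.

\end{thebibliography}

\end{document}
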